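# Optimal Bounds for Decomposing Planar Robots into Nice Triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soft subdivision planners handle a rigid polygonal robot by cutting it into triangles that are *nice* relative to its rotation center. Zhou, Chiang and Yap showed that $4n-6$ nice triangles suffice for an $n$-gon, and asked for an optimal decomposition.

We determine the worst-case optimum for every $n\ge3$. If the triangles need only have disjoint interiors, it is $2n$, and allowing overlaps does not help. If they must meet edge to edge, it is $\lfloor(5n-3)/2\rfloor$. The proofs are constructive and assume no general position.

## 1 Introduction

A motion planner must move a robot between two configurations without touching any obstacle, or report that this is impossible. Resolution-exact planners [2] subdivide the configuration space into boxes. They classify each box by a *soft predicate*, a conservative collision test that becomes exact as the box shrinks.

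Zhou, Chiang and Yap [1] extended this approach to planar robots of arbitrary polygonal shape. They cut the robot into triangles that are nice relative to its rotation center $O$, because such a triangle sweeps out a simple region. The robot's predicate is assembled from one predicate per triangle, so the number of triangles governs the work at each box.

By [1, Theorem 8], every triangulation of an $n$-gon can be refined into at most $4n-6$ nice triangles, and some triangulations need that many. Finding an optimal decomposition was left open. We know of no later improvement.

**What is New in This Paper.** The lower bound in [1] concerns a prescribed triangulation. We let the decomposition depend on $O$ from the start, and obtain the following exact worst-case values for simple $n$-gons, $n\ge3$.

| | $O$ anywhere | $O$ outside the polygon |
|---|---|---|
| partition (Theorem 2) | $2n$ | $2n-2$ |
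| edge-to-edge triangulation (Theorem 9) | $\lfloor(5n-3)/2\rfloor$ | $\lfloor(5n-7)/2\rfloor$ |

The planner of [1] accepts any partition, so $2n$ predicates always suffice for it. Our partition also handles holes, and it is a minimum one for every convex robot.

The second row keeps the edge-to-edge requirement of [1, Theorem 8], and it is the harder result. We build one triangulation and count it twice. One count charges the extra vertices to edges on the near side of the polygon, as seen from $O$. The other charges them to edges on the far side. The average of the two counts is the optimal bound.

**Previous Related Work.** Asano, Asano and Pinter [3] studied minimum triangle partitions without the niceness condition, and Lingas [4] proved that problem NP-hard for polygons with holes. Recent work includes Kleist and Scherzer [5] and da Fonseca [6]. The count by angles in Section 3 is the standard one, also used in [6].

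We borrow three classical ideas: removing reflex angles by cuts [7], giving vertices a downward diagonal [8], and decomposing a polygon by vertical segments [9]. Splitting an edge at the foot of the perpendicular from $O$ comes from [1].

**Overview of the Paper.** Section 2 reviews nice triangles. Section 3 treats partitions and Section 4 treats triangulations. Section 5 concludes. The proofs are in the appendix.

## 2 Review: Nice Triangles and Monotone Segments

Take $O$ as the origin. Write $x\preceq y$ if $\langle x,y-x\rangle\ge0$; this relation is not transitive. For $x\ne O$, the set $H_x=\{y:x\preceq y\}$ is a closed half-plane. The set $D_y=\{x:x\preceq y\}$ is the disc with diameter $[O,y]$.

The distance from $O$ increases along a segment from $x$ to $y$ exactly when $x\preceq y$. The segment is then **monotone**, with **inner end** $x$ and **outer end** $y$. Any other segment is **critical**. Its point nearest to $O$, called its **foot**, lies in its relative interior.

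Following [1], a non-degenerate triangle with $\|A\|\le\|B\|\le\|C\|$ is **nice** if $A\preceq B$, $A\preceq C$ and $B\preceq C$. Equivalently, all three sides are monotone. A nice triangle can contain $O$ only as a vertex.

Expanding inner products gives two facts.

* **(F1)** If $a\preceq x$ and $a\ne x$, then $\|a\|<\|x\|$ and $a\notin H_x$. The extension of $[a,x]$ beyond $x$ lies in $\operatorname{int}H_x$.
* **(F2)** Let $a\preceq b$, $x\in[a,b]$ and $\lambda>0$. Then $\langle\lambda x,b-a\rangle\ge0$. If $\lambda\ge1$, then $a\preceq\lambda x$.

Polygons are closed, and they are simple unless holes are mentioned. Flat vertices are allowed. The **nodes** of a polygon $P$ are its vertices and the feet of its $k$ critical edges. They cut $\partial P$ into monotone **pieces**. Put $\chi=1$ if $O$ is interior to $P$, and $\chi=0$ otherwise.

A **nice cover** of $P$ is a finite set of nice triangles with union $P$. It is a **nice partition** if their interiors are disjoint. It is a **nice triangulation** if, moreover, any two that meet do so in a common vertex or side. New vertices are allowed throughout.

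**Lemma 1.** *Let $Z$ be a convex polygon with $c$ corners and $k'$ critical sides, and suppose $O\notin\operatorname{int}Z$. Then $Z$ has a nice triangulation with $c+k'-2$ triangles, whose vertices are the corners and the feet.*

## 3 Nice Partitions

Let $P$ have $n$ vertices in total and $h$ holes. Let $G$ be the plane graph formed by the pieces of $\partial P$, with $O$ added as a vertex if $\chi=1$. Proceed in three phases.

1. Add non-crossing monotone diagonals between vertices of $G$ until no more can be added.
2. While a face has a reflex angle at some vertex $y$, choose a side of that angle whose outer end is $y$. Extend it beyond $y$ until it meets $G$.
3. Apply Lemma 1 to every face.

**Theorem 2.** *Put $M=n+k+2h+2\chi-2$.*

*(i) The construction gives a nice partition with at most $M$ triangles. For a simple polygon this is at most $2n$, and at most $2n-2$ if $\chi=0$.*

*(ii) Every nice partition has at least $M-r$ triangles, where $r$ is the number of vertices with angle at least $\pi$.*

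*(iii) For every $n\ge3$, every nice cover of the regular $n$-gon centered at $O$ has at least $2n$ triangles. For some $n$-gon with $O\notin P$, every nice partition has at least $2n-2$ triangles.*

## 4 Nice Triangulations

Phase 2 leaves vertices in the middle of triangle sides, which a triangulation forbids. We instead build a convex subdivision without such junctions, and we put all its new vertices on $\partial P$. In Sections 4.1–4.3 we assume $O\notin P$.

### 4.1 Floors, Ceilings and Drops

We would like to cut along rays from $O$. To avoid ties, choose a point $O'$ near $O$ that lies on no line through two nodes. Rays from $O'$ are called **verticals**, and **up** means away from $O'$. A point is **above** a line if it lies strictly on the side opposite to $O'$. The relation $\preceq$ and the feet still refer to $O$.

Let $W$ be the finite set consisting of the nodes and the points where an edge meets $\partial D_u$ for some vertex $u$.

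**Lemma 3.** *The following hold if $O'$ is close enough to $O$.*

*(a) If $x,x'\in P$ lie on one vertical and $x'$ is higher, then $x'\in\operatorname{int}H_x$.*

*(b) If the vertical through $p\in W$ meets a piece $[w,v]$, $w\preceq v$, at a point $x$ higher than $p$, then $[x,v]\subset\operatorname{int}H_p$.*

*(c) If the vertical through a node $p$ meets a piece $[a,a']$, $a\preceq a'$, at a point $x$ lower than $p$, then $[a,x]\subset D_p$.*

An edge is a **floor** if the interior of $P$ lies just above it, and a **ceiling** otherwise. A **floor vertex** joins two floors, and a **ceiling vertex** joins two ceilings. A vertex joining a floor and a ceiling is a **tip** if it is reflex, and a **dead end** if it is convex. Both edges of a tip lie on one side of its vertical, called its **back**. The other side is its **front**.

Write $q^\uparrow$ and $q^\downarrow$ for the first boundary points met when moving up or down from $q$ through the interior. Draw the **drop** $[q,q^\downarrow]$ from every ceiling vertex, every foot of a ceiling, and every tip. A drop is **prepaid** if $q$ is the inner end of a non-critical ceiling. The drops cut $P$ into **chambers**, one under each ceiling piece.

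Let $q$ be a tip, and let $a$ be the inner end of the floor piece containing $q^\downarrow$. Call $q$ **uphill** if $a$ is on its back side, and **downhill** otherwise.

For an uphill tip, extend both $[a,q]$ and the ceiling edge of $q$ beyond $q$. Each extension spans a closed cone with the upward vertical from $q$. Let $S(q)$ be the intersection of these two cones. Lemma 3 and (F1) give the first part of the following property, and the two extensions give the second.

* **(S)** The set $S(q)\setminus\{q\}$ lies in $\operatorname{int}H_q$. It lies above the line of the floor containing $q^\downarrow$, and above the line of the floor edge of $q$.

### 4.2 Cutting a Chamber into Convex Cells

Fix a chamber under the piece $[w,v]$, where $w\preceq v$. Mirror the picture if necessary so that $w$ is on the left. Put $q_0=w$ and $q_N=v$. Let $q_1,\dots,q_{N-1}$ be, from left to right, the floor vertices and tips $q$ with $q^\uparrow\in(w,v)$.

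The part of the chamber between the verticals of $q_{i-1}$ and $q_i$ is **link $i$**. It is bounded below by a part $\beta_i$ of one floor, its **base**. The link has a **step** at $q_{i-1}$ or $q_i$ if that point is not on $\beta_i$. For $0<i<N$, steps at $q_i$ occur exactly on the front side of tips. A base **rises** or **falls** if its distance from $O$ increases or decreases all the way from left to right.

We give each link an **apex** $T_i\in[w,v]$. Put $T_0=w$ and $T_N=v$. If $0<i<N$ and $q_i$ is a downhill tip, let $T_i$ be a new point very close to $q_i^\uparrow$, on the front side. Choose the other apexes from right to left.

**Rule 1: link $i$ has no step at $q_i$.** If $T_{i+1}$ is above the line of $\beta_i$, put $T_i=T_{i+1}$. Otherwise call the link **blocked**. The line then meets $(q_i^\uparrow,T_{i+1}]$, and $T_i$ is a new point just left of the crossing.

In the remaining cases $u=q_i$ is an uphill tip whose front is on the left, so $\beta_i$ falls.

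**Rule 2: $i=1$, or the link also has a step at $q_{i-1}$.** If $i>1$, then $q_{i-1}$ is a downhill tip, so $T_{i-1}$ is already known. If $T_{i-1}\in S(u)$, put $T_i=T_{i-1}$. Otherwise let $T_i$ be a new point between $T_{i-1}$ and $u^\uparrow$, just outside $S(u)$.

**Rule 3: $i>1$ and $p=q_{i-1}$ lies on $\beta_i$.** Let $z$ be the point of $\beta_i\cap D_u$ nearest to $p$, and draw $[z,u]$. If $z=p$, put $T_i=u^\uparrow$. Otherwise put $T_i=T_{i+1}$.

Finally, draw $[q_i,T_i]$ and $[q_i,T_{i+1}]$ for $0<i<N$.

Call a subdivision of $P$ **good** if its cells are convex, its edges are monotone, and its only flat angles lie along edges of $P$ at their feet.

**Lemma 4.** *The resulting subdivision is good. Moreover, $\beta_i$ rises if link $i$ is blocked, or if $i=N$ and $v$ is a dead end.*

A drop that is not prepaid is **released** if it starts at one of the following:

* **(R1)** a ceiling vertex or a foot;
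* **(R2)** a downhill tip;
* **(R3)** the tip $u$ of Rule 3;
* **(R4)** any other uphill tip $q$ for which the apex of the link in front of $q$ is outside $S(q)$.

**Lemma 5.** *The released drops and their lower endpoints can all be removed, without creating a new vertex, so that the subdivision stays good.*

### 4.3 Counting the Triangles

Let $P$ have $F$ floors and $C$ ceilings, of which $F_0$ and $C_0$ are non-critical. Apply Lemma 1 to every cell left by Lemma 5.

**Lemma 6.** *The result is a nice triangulation. Its size $\tau$ satisfies*
$$\tau\le 2n+F-F_0-3\qquad\text{and}\qquad\tau\le 2n+C-4.$$
*In particular, $2\tau\le5n-7-F_0$.*

### 4.4 Rotation Center in the Robot

Now let $O\in P$. Let $\sigma_1,\dots,\sigma_m$ be the maximal segments of edges visible from $O$, in angular order, omitting edges collinear with $O$.

Two consecutive segments either share an endpoint, or end at distinct points $y$ and $t_0$ of one ray from $O$. In the second case the nearer point $y$ is a vertex of $P$. We call $[y,t_0]$ a **window** of the segment $\sigma$ that ends at $t_0$. If $O\in\partial P$, the two boundary segments from $O$ to the next vertices serve as the nearer neighbors of $\sigma_1$ and $\sigma_m$.

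The window is **low** if $t_0$ is the point of $\sigma$ nearest to $O$, and **high** otherwise. Replace each window by a **chord** $[y,t]$ as follows.

* For a high window, take $t\in\sigma$ very close to $t_0$, and shorten $\sigma$ to end at $t$.
* For a low window, let $t$ be the other end of $\sigma$, after any shortening, and discard $\sigma$.

High chords are monotone by continuity, and low chords by (F2). The chords and the remaining segments span a fan of triangles around $O$. Each chord cuts off a **pocket**, a simple polygon that does not contain $O$.

**Lemma 7.** *A pocket with $n'$ edges, chord included, has a nice triangulation that does not subdivide the chord. Its size is at most $(5n'-8)/2$ for a low window, and at most $(5n'-12)/2$ for a high window.*

### 4.5 The Optimal Bound

For the lower bound, fix $d\ge0$. Take $\varphi>0$ so small that $(2d+4)\varphi<\pi/2$ and $\cos(3\varphi/2)<\cos^2\varphi$. Put $\rho=1/\cos\varphi$. In polar coordinates, define
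$$a_j=(1,\,2j\varphi),\qquad p_j=(\rho,\,(2j+1)\varphi),\qquad c_j=(\rho^2,\,(2j+\tfrac32)\varphi).$$

Let $\ell_j$ be the tangent to the unit circle at $a_j$, so that $p_j=\ell_j\cap\ell_{j+1}$. Let $x\in\ell_1$ and $x'\in\ell_{d+1}$ have norm $\rho^2$, with $x$ clockwise of $a_1$ and $x'$ counterclockwise of $a_{d+1}$. Let $q=(1,(2d+\tfrac54)\varphi+\pi)$. Define
$$P_{\rm out}=(x,c_0,\dots,c_d,x',p_d,\dots,p_1),\qquad P_{\rm in}=(x,c_0,\dots,c_d,q,p_d,\dots,p_1),$$
where $P_{\rm in}$ requires $d\ge1$. Both have $n=2d+3$ vertices. To get $n=2d+4$, insert a vertex of norm $\rho^2$ between $x$ and $c_0$.

**Lemma 8.** *These polygons are simple, with $O\notin P_{\rm out}$ and $O\in\operatorname{int}P_{\rm in}$. Each of their nice triangulations has at least $2n+d+2\chi-2$ triangles.*

**Theorem 9.** *Let $P$ be a simple $n$-gon and let $O$ be any point.*

*(i) $P$ has a nice triangulation with at most $\lfloor(5n-3)/2\rfloor$ triangles. If $O\notin P$, it has one with at most $\lfloor(5n-7)/2\rfloor$.*

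*(ii) Both bounds are best possible for every $n\ge3$.*

## 5 Conclusions

The worst-case number of nice triangles is now known exactly for covers, partitions and triangulations of simple polygons. For the planner of [1], the guarantee improves from $4n-6$ triangle predicates to $2n$.

Our bounds are optimal in the worst case, but we do not compute a minimum decomposition of each individual robot. Theorem 2 does so for convex robots, and in general it is within $r$ triangles of the minimum. We have not implemented the constructions.

Two questions remain: the complexity of computing a minimum nice partition, and the exact bounds for polygons with holes.

## References

[1] B. Zhou, Y.-J. Chiang, C. Yap. Soft subdivision motion planning for complex planar robots. arXiv:1906.06154, 2019. Conference version: ESA 2018, 73:1–73:14.

[2] C. Wang, Y.-J. Chiang, C. Yap. On soft predicates in subdivision motion planning. *Comput. Geom.* 48 (2015), 589–605.

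[3] Ta. Asano, Te. Asano, R. Y. Pinter. Polygon triangulation: efficiency and minimality. *J. Algorithms* 7 (1986), 221–231.

[4] A. Lingas. The power of non-rectilinear holes. ICALP 1982, 369–383.

[5] L. Kleist, L. Scherzer. Triangle covers of polygons: approximation algorithms and complexity. arXiv:2610.23634, 2026.

[6] G. D. da Fonseca. Approximate minimum triangle partitions. arXiv:2611.31146, 2026.

[7] B. Chazelle, D. P. Dobkin. Optimal convex decompositions. In *Computational Geometry*, North-Holland, 1985, 63–133.

[8] D. T. Lee, F. P. Preparata. Location of a point in a planar subdivision and its applications. *SIAM J. Comput.* 6 (1977), 594–606.

[9] A. Fournier, D. Y. Montuno. Triangulating simple polygons and equivalent problems. *ACM Trans. Graph.* 3 (1984), 153–174.

## APPENDIX: Proofs

**Proof of Lemma 1.** Let $A$ be the point of $Z$ nearest to $O$. It is a corner or a foot, and convexity gives $A\preceq x$ for every $x\in Z$. Join $A$ to all other corners and feet. Every side of the resulting triangles is monotone. A degenerate triangle would require a side through $A$ with a foot other than $A$. That foot would be nearer to $O$ than $A$, which is impossible. ∎

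**Proof of Theorem 2.** (i) Call an edge of $G$ *incoming* at its outer end and *outgoing* at its inner end. We claim that after Phase 1 every reflex angle has an incoming side.

There is no reflex angle at $O$, and $O$ is not isolated. Otherwise a triangulation extending $G$ would supply another diagonal from $O$, and every segment from $O$ is monotone.

Suppose a reflex angle at $y\ne O$ has two outgoing sides. It then contains every direction leaving $H_y$. Move from $y$ toward $O$ until meeting $G$ at a point $x$. If $x$ is a vertex, then $[x,y]$ is another monotone diagonal.

Otherwise $x$ is interior to an edge with inner end $a$. By (F2) and convexity, the triangle $[y,x,a]$ lies in $D_y$. Among the vertices in this triangle other than $y$, choose one making the smallest angle with $[y,x]$ at $y$, and the nearest in case of a tie. An edge crossing the segment from $y$ to this vertex would have an endpoint at a smaller angle in the triangle, or would cross $[y,x]$ or $[x,a]$. So this segment is another monotone diagonal, contradicting maximality. This proves the claim.

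Each extension in Phase 2 is monotone by (F1), removes a reflex angle, and creates none. It is incoming at its far end, so the claim stays true. Hence Phase 2 ends with convex faces.

Let $\Phi$ be the sum of all face angles at vertices of $G$, omitting flat angles with one incoming and one outgoing side. After Phase 1,
$$\Phi\le(n+2h-2)\pi+k\pi+2\pi\chi=M\pi.$$
An extension lowers $\Phi$ by $\pi$ at $y$ and raises it by at most $\pi$ at its far end. So $\Phi\le M\pi$ throughout.

In a final face, the counted angles are at the corners and at the feet of critical sides. Lemma 1 therefore produces exactly $\Phi/\pi$ triangles in total.

(ii) Add up the angles of all triangles. A foot, or $O$, cannot lie in the relative interior of a monotone side. So each foot contributes $\pi$, and an interior $O$ contributes $2\pi$. A vertex of $P$ contributes its whole angle unless it lies inside a triangle side. This exception requires an angle of at least $\pi$, and it loses exactly $\pi$. The total is at least $(M-r)\pi$.

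(iii) Consider a nice cover of the regular $n$-gon. For each foot and each of the two directions along its edge, some triangle has a side that leaves the foot in that direction. The foot is an endpoint of this side, since the side is monotone.

A triangle serving two of these $2n$ pairs would have two distinct feet as vertices. They have equal norm, so by (F1) the side joining them is critical. Hence there are at least $2n$ triangles.

For the last statement, apply (ii) to a polygon inscribed in a short arc of a circle about $O$. It has $k=n$ and $r=0$. ∎

**Proof of Lemma 3.** For (a), take $\|O'\|<\operatorname{dist}(O,P)$. Then $\langle x,x-O'\rangle>0$ for every $x\in P$.

By (a) and convexity, it suffices to prove $\langle p,v-w\rangle\ge0$ in (b), and $a\preceq p$ in (c). These inequalities do not involve $O'$, and there are finitely many pairs of a point and a piece.

Suppose a pair satisfies the hypothesis for points $O'$ arbitrarily close to $O$. By compactness, the piece contains $\lambda p$ for some $\lambda>0$, with $\lambda\le1$ in case (c). The required inequality then follows from (F2). Every other pair is excluded once $O'$ is close enough. ∎

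**Proof of Lemma 4.** *Rising bases.* Suppose link $i$ has no step at $q_i$ and $\beta_i$ does not rise. The point $a$ of $\beta_i$ nearest to $O$ is then a foot or is $q_i$.

If $a=v$, the points of $\beta_i$ near $v$ are farther from $O$ than the ceiling points above them. This contradicts Lemma 3(a).

Otherwise, by Lemma 3(b), the ceiling from $a^\uparrow$ to $v$ lies in $\operatorname{int}H_a$. The line of $\beta_i$ to the right of $a$ avoids $\operatorname{int}H_a$. Hence this part of the ceiling stays above the line. The link is therefore not blocked, and it does not end at a dead end. This proves the second assertion.

*Positions of the apexes.* With the new points chosen close enough, the rules give the following.

1. $T_1,\dots,T_N$ occur in weak left-to-right order.
2. For $i\ge2$, the apex $T_i$ is strictly right of $q_{i-1}^\uparrow$. Hence $q_{i-1}\preceq T_i$ by Lemma 3(b).
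3. For $1\le i<N$, we have $q_i\preceq T_i$. This follows from Lemma 3(a) at downhill tips, from Lemma 3(b) in Rules 1 and 3, and from (S) in Rule 2.
4. For $1\le i<N$ outside Rule 3, the apex $T_i$ is above the line of $\beta_i$. It is strictly left of $q_i^\uparrow$ if the link has a step at $q_i$. In Rule 2 this again uses (S).

*Cells.* Outside Rule 3, the cell of link $i$ has the following vertices in order, with repetitions omitted: $q_{i-1}$, the two ends of $\beta_i$, $q_i$, and $T_i$. By items 2 and 4, and because $T_i$ lies on the ceiling, these points are in strictly convex position. The one exception is a last link consisting of a floor edge from $q_{N-1}$ to a dead end. Its cell is that edge, and we omit it.

In Rule 3 there are two cells. One is the triangle $[z,u^\downarrow,u]$, which is non-degenerate because $u^\downarrow\in\operatorname{int}D_u$. If $z=p$, the other is the triangle $[p,u,u^\uparrow]$.

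If $z\ne p$, then $z\in\partial D_u$. Thus $z\in W$, and the line $zu$ is $\partial H_z$. By Lemma 3(b), the ceiling from $z^\uparrow$ to $v$ lies in $\operatorname{int}H_z$. So it stays above the line $zu$. It also stays above the line of $\beta_i$, which leaves $H_z$ at $z$ because the base falls. Hence $[p,z,u,T_i]$ is a strictly convex quadrilateral.

The remaining cells are the triangles $[q_i,T_i,T_{i+1}]$ with $T_i\ne T_{i+1}$. All cells have the same orientation, and their oriented boundaries add up to the boundary of the chamber. By winding numbers, they tile it.

All edges are monotone, by items 2 and 3, Lemma 3(a), and $z\preceq u$. Flat angles occur only at feet on bases. ∎

**Proof of Lemma 5.** First delete the drops of type (R3). Each deletion merges $[z,u^\downarrow,u]$ with the cell behind $u$, and only the angle at $u$ needs checking. The drop is not prepaid, so $u$ is the outer end of its ceiling piece. By (F1), that piece, the drop and $[u,z]$ all leave $u$ into the complement of $H_u$. The merged angle is therefore less than $\pi$.

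On each floor piece, treat the other released drops in order from the inner end outward. Let $[q,q^\downarrow]$ be the current drop. Because of this order, no other interior edge ends at $q^\downarrow$.

Let $x$ be the next vertex of the subdivision along the floor toward the inner end. Then $x\preceq q$ by Lemma 3(c). The triangle $[q,q^\downarrow,x]$ lies in the convex cell on one side of the drop. Transfer it to the cell on the other side. This replaces the drop by $[q,x]$, which may already be an edge, and removes the vertex $q^\downarrow$.

Only the enlarged angle at $q$ needs checking.

* In case (R1), $q$ is a foot or the outer end of both its pieces. Its whole angle in $P$ is $\pi$ in the first case and less than $\pi$ in the second.
* In case (R2), the back cell grows. The argument used for (R3) applies, with $x$ in place of $z$.
* In case (R4), the front cell grows. The point $x$ lies on $[a,q^\downarrow]$ and in the back cell, so the extension of $[x,q]$ beyond $q$ lies in both cones defining $S(q)$. The other side of the enlarged angle leads to an apex in front of $q$ and outside $S(q)$. Hence the angle is less than $\pi$. ∎

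**Proof of Lemma 6.** In a good subdivision, the vertices on a cell are exactly its corners and the feet of its critical sides. So the triangulations from Lemma 1 fit together edge to edge.

All vertices lie on $\partial P$. If $s$ of them are not nodes, then
$$\tau=n+k+s-2=2n-2+s-F_0-C_0. \tag{1}$$
These $s$ vertices are new apexes, points $z\ne p$ from Rule 3, and lower ends of surviving drops. A surviving drop is prepaid or starts at a tip.

Let there be $V$ floor vertices, $R$ tips and $K$ dead ends. Around $\partial P$, the edge direction turns by $2\pi$. The vertical direction has net turn zero, since $O'\notin P$. The angle between them crosses a multiple of $\pi$ positively at dead ends, negatively at tips, and nowhere else. Hence
$$K=R+2,\qquad F=V+\tfrac12(K+R)=V+R+1.$$

*First count.* Give one unit to each floor vertex, each tip and each non-critical ceiling. These ceilings pay for the prepaid drops. A floor vertex $q_i$ pays for $T_i$ if it is new. A tip $q_i$ pays for at most one vertex, as follows.

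* A downhill tip pays for $T_i$. Its drop is released or prepaid.
* In Rule 2, the tip pays for its drop if $T_i=T_{i-1}$. Otherwise it pays for $T_i$, and (R4) applies unless the drop is prepaid.
* In Rule 3, the tip pays for $z$ or for $u^\uparrow$. Its drop is released or prepaid.
* An uphill tip whose front is on the right pays for its drop if link $i$ is not blocked. Otherwise it pays for $T_i$. In that case $T_{i+1}$ is not above the line of its floor edge, so $T_{i+1}\notin S(q_i)$ by (S). Its drop is then released or prepaid.

Thus $s\le V+R+C_0=F-1+C_0$, and (1) gives the first bound.

*Second count.* Give one unit to each tip and each non-critical edge, and one further unit to every ceiling. Pay as before, except that the apex of a blocked link is now paid at the link's left end. Floor vertices then pay nothing.

The base of a blocked link $i$ rises, by Lemma 4. There are three possibilities.

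(a) The base starts at the vertex $q_{i-1}$. This is the inner end of a non-critical floor, and that floor pays.

(b) The base starts at $q_{i-1}^\downarrow$, with $i>1$. Then $q_{i-1}$ is an uphill tip. The apex $T_i$ is close to a point on the line of $\beta_i$, so it is outside $S(q_{i-1})$ by (S). The tip's drop is therefore released or prepaid, and the tip pays.

(c) The base starts at $w^\downarrow$. The further unit of the ceiling pays. A critical ceiling has two chambers, but they share the drop from its foot. The floor rises from that drop into only one of them, so this unit is charged at most once.

Each dead end leaves a different unit unspent. If it is the inner end of its ceiling, that ceiling is non-critical and has no prepaid drop.

Otherwise the dead end is the point $v$ of a chamber. The last base rises, by Lemma 4, so one of (a)–(c) assigns a unit to the last link. In case (b) the tip's drop is again released or prepaid, because $v$ lies on the line of the base. The last link needs no new apex, so its unit is unspent.

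Consequently
$$s\le R+F_0+C_0+C-K=F_0+C_0+C-2,$$
and (1) gives the second bound. Add the two bounds and use $F+C=n$. ∎

**Proof of Lemma 7.** The triangle $[y,t_0,t]$ lies in the pocket, and its open side $(t_0,t)$ contains no node. Choose $O'$ for this pocket so that the upward vertical from $y$ enters the interior of that triangle. This only requires $O'$ to be close to $O$ and on a prescribed side of the line $Oy$.

The chord is then a non-critical floor, and $t$ is a dead end. No drop lands on the chord, because every vertical through its interior runs through the triangle to $(t_0,t)$. New vertices on a floor arise only when a drop lands on it, so the chord is not subdivided. Since $F_0\ge1$, Lemma 6 gives $2\tau\le5n'-8$.

Now let the window be high. Then $t$ is the inner end of a non-critical ceiling of the pocket.

The other edge at $y$ runs along the window, or lies on the side of the ray $Oy$ away from $\sigma$. In both cases the vertical through $y$ separates it from the chord, so $y$ is a floor vertex. In the chamber with $w=t$, the chord is therefore the base of link 1. This base falls, so the link is not blocked.

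In the first count, the units of $y$ and of this ceiling are unspent. In the second count, the unit of the chord and the further unit of this ceiling are unspent. Neither is among the $K$ units already subtracted. Each bound of Lemma 6 thus improves by 2, and $2\tau\le5n'-12$. ∎

**Proof of Lemma 8.** The foot of $[c_{j-1},c_j]$ is $b_j=(\rho,(2j+\frac12)\varphi)$. Let $\Gamma$ be the open convex region on the side of $\ell_1,\dots,\ell_{d+1}$ containing $O$. The chain $x,p_1,\dots,p_d,x'$ lies on $\partial\Gamma$.

Over the angular range of the $c_j$, this chain has norm at most $\rho$, with equality only at the $p_j$. The chain of the $c_j$ has norm at least $\rho$, with equality only at the $b_j$. Also, $c_0$ lies beyond $\ell_1$ and $c_d$ lies beyond $\ell_{d+1}$. So $P_{\rm out}$ is simple and avoids $O$.

In $P_{\rm in}$, the edge $[p_d,q]$ lies in $\Gamma$ except at $p_d$. The interior of $[c_d,q]$ has an angular range that no other edge uses. So $P_{\rm in}$ is simple, and it winds once around $O$.

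Every edge is critical, because it contains some $a_j$ in its interior, or has endpoints of equal norm, or subtends an obtuse angle at $O$. Hence all $2n$ nodes are vertices of any nice triangulation. So is $O$ if $\chi=1$.

Fix $1\le j\le d$. One triangle has a side along $[a_j,p_j]$ ending at $p_j$. Its third vertex $t_j$ lies strictly beyond $\ell_j$, so $\|t_j\|>1$. In particular, $t_j$ is not $O$, $q$, or the foot of an edge at $q$. Since $[p_j,t_j]$ is monotone, there are two cases.

*Case $t_j\preceq p_j$.* Then $t_j$ lies in the cap of $D_{p_j}$ cut off by $[a_j,p_j]$. Its polar angle is strictly between those of $a_j$ and $p_j$. The only remaining node in that range is $b_j$. But $\|b_j\|=\|p_j\|$, so $b_j\not\preceq p_j$.

*Case $p_j\preceq t_j$.* Then $t_j$ lies in the cone at $p_j$ obtained by intersecting $H_{p_j}$ with the half-plane beyond $\ell_j$. The ray from $O$ through $p_j$ meets $[b_j,c_j]$ inside this cone. Both endpoints are outside it: $b_j\notin H_{p_j}$, and $c_j$ is on the near side of $\ell_j$ because $\rho^2\cos(3\varphi/2)<1$.

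So $[b_j,c_j]$ cuts a triangle off the cone. The segment $[p_j,t_j]\subset P$ cannot cross this edge, so $t_j$ lies in that triangle. Its polar angle is strictly between those of $b_j$ and $c_j$. The only remaining node in that range is $p_j$ itself.

In both cases $t_j$ is not a node, and its angle lies in $(2j\varphi,(2j+\frac32)\varphi)$. These intervals are disjoint, so the $t_j$ are $d$ additional vertices.

A triangulation with $B$ boundary vertices and $I$ interior vertices has $B+2I-2$ triangles. Here this number is at least $2n+d+2\chi-2$. ∎

**Proof of Theorem 9.** (i) If $O\notin P$, apply Lemma 6.

Otherwise use Section 4.4. Let there be $g_L$ low windows and $g_H$ high windows. Then $m_0=m-g_L$ visible segments remain. Join $O$ to the endpoints of the chords and of these segments, and to any feet on the segments. This gives at most $2m_0+g_L+g_H$ nice triangles. They fit edge to edge with the triangulations from Lemma 7.

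Let $e$ be the number of edges of $P$ containing $O$, and let the pockets have $n_1,n_2,\dots$ edges. Each high window splits one edge of $P$. Counting boundary segments gives
$$n+g_H=e+m_0+\sum_j(n_j-1).$$
The total number $\tau$ of triangles therefore satisfies
$$2\tau\le4m_0+2g_L+2g_H+5\sum_jn_j-8g_L-12g_H=5n-m-5e.$$
If $O$ is interior, then $m\ge3$, since each $\sigma_j$ subtends an angle less than $\pi$. If $O\in\partial P$, then $e\ge1$. In both cases $2\tau\le5n-3$.

(ii) Take $d=\lfloor(n-3)/2\rfloor$ in Lemma 8. Then $P_{\rm out}$ needs $\lfloor(5n-7)/2\rfloor$ triangles. For $n\ge5$, the polygon $P_{\rm in}$ needs $\lfloor(5n-3)/2\rfloor$. For $n=3,4$ the latter number is $2n$, and Theorem 2(iii) applies. ∎
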